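\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Cu}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\dv}{\operatorname{div}}

\title[Maximal function bounds for cubical forms]{Maximal function bounds for singular Brascamp-Lieb forms with cubical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ bounds of Durcik, Slav\'ikov\'a, and Thiele for singular Brascamp-Lieb forms with cubical structure, in their whole range $2^{m-1}<p\le\infty$. We divide each function by a maximal function that is monotone in the scale, which makes all error terms telescope. The proof needs no stopping times, trees, sparse collections, or cone decompositions.
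\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singular Brascamp-Lieb form
\begin{equation}\label{form}
\Lambda:=p.v.\int_{\R^{2m}}\prod_{j\in\Cu}F_j(\Pi_jx)\,K(\Pi x)\,dx .
\end{equation}
Here $m\ge2$, the index $j$ runs over the cube $\Cu=\{0,1\}^m$, and $\Pi$ is a real $m\times 2m$ matrix. A point of $\R^{2m}$ has coordinates $(x_1^0,\dots,x_m^0,x_1^1,\dots,x_m^1)$, the corresponding partial derivatives are $\partial_i^\sigma$, and
\[
\Pi_jx:=(x_1^{j(1)},\dots,x_m^{j(m)}).
\]
The functions $F_j$ on $\R^m$ are always real-valued, smooth, and compactly supported. We write $H:=\prod_{j\in\Cu}F_j\circ\Pi_j$.

We call $K$ a Calder\'on-Zygmund kernel of order $n$ if its multiplier obeys $|\partial^\alpha\widehat K(\eta)|\le|\eta|^{-|\alpha|}$ for $\eta\in\R^m\setminus\{0\}$ and $|\alpha|\le n$. The meaning of \eqref{form} is then
\[
\Lambda=\int_{\R^m}\widehat H(-\Pi^T\eta)\widehat K(\eta)\,d\eta,
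\qquad \widehat H(\xi)=\int_{\R^{2m}} H(x)e^{-2\pi\mathrm{i}x\cdot\xi}\,dx .
\]
A square matrix $A$ is $\Delta$-regular if its operator norm $|A|$ and the number $|\det A|^{-1}$ are both at most $\Delta$.

Our aim is a simple proof of the main theorem of Durcik, Slav\'ikov\'a, and Thiele \cite[Theorem 1.1]{DST}.

\begin{theorem}\label{mainp}
Let $\Delta>1$, and let the exponents $2^{m-1}<p_j\le\infty$ satisfy $\sum_{j\in\Cu}1/p_j=1$. Suppose that $\Pi_j\Pi^T$ is $\Delta$-regular for every $j\in\Cu$ and that $K$ is a Calder\'on-Zygmund kernel of order $3m+2$. Then
\[
|\Lambda|\le C\prod_{j\in\Cu}\|F_j\|_{p_j},
\]
where $C$ depends only on $m$, $\Delta$, and the exponents.
\end{theorem}

The statement in \cite{DST} is the same, except that it asks for the larger order $2^{6m}$. The case $p_j=2^m$ is due to Durcik and Thiele \cite{DT}. A special case with $m=2$ is in \cite{D17}, and dyadic analogues are in \cite{K12} and \cite{St}. We use none of these results.

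In \cite{DST}, the theorem is deduced from a sparse bound. A stopping time argument reduces that bound to an estimate on a tree of dyadic cubes, which in turn is reduced to an estimate for functions truncated along the tree. The last estimate is proved by an induction that involves cone decompositions and a covering argument for boundary terms of large eccentricity. We replace this chain by one global inequality.

A box is a product of $m$ bounded intervals of positive length. Put $r:=2^{m-1}$ and define the strong maximal function by
\[
[F]_B:=\Big(\frac1{|B|}\int_B|F|^r\Big)^{1/r},\qquad
MF(y):=\sup_{\text{boxes }B\ni y}[F]_B .
\]
Fix a linear isometry $J$ of $\R^m$ onto $\ker\Pi$ and set
\[
A_j:=\Pi_jJ,\qquad \M:=\int_{\R^m}\prod_{j\in\Cu}MF_j(A_jp)\,dp .
\]
From now on, constants $C$ depend only on $m$, $\Delta$, and any parameters shown as subscripts.

\begin{theorem}\label{mainm}
For $\Pi$ and $K$ as in Theorem \ref{mainp}, we have $|\Lambda|\le C\M$.
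\end{theorem}

A Fourier expansion of the multiplier leads to Gaussian model forms. In any dimension $n$, let $g(x):=(2\pi)^{-n/2}e^{-|x|^2/2}$. On $\R^{2m}$, let $\psi_i:=\partial_i^0\partial_i^1g$.

\begin{theorem}\label{maing}
For $\Pi$ as in Theorem \ref{mainp}, $1\le i\le m$, and $u\in\R^{2m}$,
\[
\int_0^\infty\int_{\R^m}\Big|\int_{\R^{2m}}H(Jp+tx)\psi_i(x-u)\,dx\Big|\,dp\,\frac{dt}t
\le C(1+|u|)^{2m+1}\M .
\]
\end{theorem}

The proof of Theorem \ref{maing} has two new ingredients. The first takes the place of localization. At the point $(p,t)$ we divide $F_j$ by the supremum $N_j(p,t)$ of $[F_j]_B$ over the boxes containing $A_jp+[-t,t]^m$, and we compensate by the weight $W=\prod_jN_j$. Inclusion of boxes gives $|\nabla_pN_j|\le-\partial_tN_j$. Therefore every error caused by integrating by parts is controlled by $-\partial_tW$, whose integral is at most $\M$. The second ingredient takes the place of the cone decompositions. We use the heat equation to put more and more derivatives on a Gaussian, until a pair $\partial_i^0\partial_i^1$ must occur among them.

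The rest of the argument follows earlier work. Alternating the Cauchy-Schwarz inequality with telescoping and positivity is the method of Kova\v c \cite{K12}, adapted to Gaussians by Durcik \cite{D15}. The expansion into translated Gaussians, their domination by wider ones, and the induction on the symmetries for general $\Pi$ come from \cite{DT}. From \cite{DST} we keep the cycle of three estimates, the Gaussians of unequal widths, the use of a strong maximal function with exponent $2^{m-1}$, and the completion of the square in the telescoping step.

Both new ingredients have relatives elsewhere. Dividing by a monotone process before summing by parts is a device from martingale theory associated with Garsia \cite{G}; see also \cite{BS}. Our way of enlarging the support of a monomial is modeled on the algebraic moving lemma in \cite[Section 5.2]{Fu}. The recent papers \cite{DFR} and \cite{LLWW} treat related forms by trees and stopping times, and \cite[Proposition 2.3]{LLWW} arrives in that way at an integral of a product of maximal functions. We do not reprove the sparse and local bounds of \cite{DST}, which our route bypasses.

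Section \ref{S:p} derives Theorem \ref{mainp} from Theorem \ref{mainm}, and Section \ref{S:m} derives Theorem \ref{mainm} from Theorem \ref{maing}. Section \ref{S:g} contains the proof of Theorem \ref{maing}. Beyond basic integration and Fourier theory, we need only the one-dimensional Hardy-Littlewood maximal theorem and the almost everywhere differentiability of Lipschitz functions.

\section{Proof of Theorem \ref{mainp}}\label{S:p}

The inverse of a $\Delta$-regular matrix has norm at most $\Delta^m$. If $x\in\ker\Pi$ and $\bar j$ is the vertex opposite to $j$, then
\[
(\Pi\Pi_j^T)\Pi_jx+(\Pi\Pi_{\bar j}^T)\Pi_{\bar j}x=\Pi x=0 .
\]
Thus $|\Pi_{\bar j}x|\le C|\Pi_jx|$, and so $|x|\le C|\Pi_jx|$. It follows that
\begin{equation}\label{Aj}
|A_j|\le1,\qquad |A_j^{-1}|\le C .
\end{equation}
The function $(MF)^r$ is dominated by the result of applying the one-dimensional Hardy-Littlewood maximal operator to $|F|^r$ in each variable in turn. Hence $M$ is bounded on $L^{p_j}$, because $p_j>r$. By H\"older's inequality and \eqref{Aj},
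\[
\M\le\prod_{j\in\Cu}\|(MF_j)\circ A_j\|_{p_j}\le C_{(p_j)}\prod_{j\in\Cu}\|F_j\|_{p_j}.
\]
So $\M$ is finite, and Theorem \ref{mainm} implies Theorem \ref{mainp}.

\section{Proof of Theorem \ref{mainm}}\label{S:m}

For $\eta\in\R^m$ write $\xi=\Pi^T\eta$ and
\[
\Psi_i(\eta):=\widehat{\psi_i}(\xi)=-4\pi^2\xi_i^0\xi_i^1e^{-2\pi^2|\xi|^2}.
\]
Choosing $j$ with $|\xi_i^{j(i)}|=\min(|\xi_i^0|,|\xi_i^1|)$ for all $i$, we find
\[
\sum_{i=1}^m|\xi_i^0\xi_i^1|\ge|\Pi_j\Pi^T\eta|^2\ge C^{-1}|\eta|^2 .
\]
Hence $\sum_i\Psi_i^2\ge C^{-1}$ on the annulus $1\le|\eta|\le2$. Fix a smooth $\chi\ge0$ supported there, with $\int_0^\infty\chi(t\eta)\,dt/t=1$ for $\eta\ne0$. Define $\nu_{i,t}$ by
\[
\widehat{\nu_{i,t}}(\eta):=\widehat K(\eta/t)\chi(\eta)\frac{\Psi_i(\eta)}{\sum_h\Psi_h(\eta)^2}.
\]
The derivatives of this function up to order $3m+2$ are bounded uniformly in $t$. Therefore $|\nu_{i,t}(y)|\le C(1+|y|)^{-3m-2}$, and
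\begin{equation}\label{expand}
\widehat K(\eta)\chi(t\eta)=\sum_{i=1}^m\int_{\R^m}\nu_{i,t}(y)\Psi_i(t\eta)e^{-2\pi\mathrm{i}t\eta\cdot y}\,dy .
\end{equation}

Let $u(y):=\Pi_0^T(\Pi\Pi_0^T)^{-1}y$, where $0=(0,\dots,0)\in\Cu$. Then $\Pi u(y)=y$ and $|u(y)|\le C|y|$. The integral of a Schwartz function over $\ker\Pi$ equals the integral of its Fourier transform over $\Pi^T\R^m$. This gives
\begin{multline*}
\int_{\R^m}\int_{\R^{2m}}H(Jp+tx)\psi_i(x-u(y))\,dx\,dp\\
=c_\Pi\int_{\R^m}\widehat H(-\Pi^T\eta)\Psi_i(t\eta)e^{-2\pi\mathrm{i}t\eta\cdot y}\,d\eta
\end{multline*}
with $c_\Pi=\det(\Pi\Pi^T)^{1/2}\ge|\det\Pi_0\Pi^T|\ge1/\Delta$. Multiply \eqref{expand} by $\widehat H(-\Pi^T\eta)$, integrate against $d\eta\,dt/t$, and apply Theorem \ref{maing}. The result is
\[
|\Lambda|\le C\M\int_{\R^m}(1+|y|)^{-3m-2}(1+|y|)^{2m+1}\,dy\le C\M .
\]

\section{Proof of Theorem \ref{maing}}\label{S:g}

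We may assume that no $F_j$ vanishes identically. For $p\in\R^m$ and $t>0$ define
\[
N_j(p,t):=\sup\big\{[F_j]_B: B\text{ a box},\ B\supseteq A_jp+[-t,t]^m\big\},\qquad W:=\prod_{j\in\Cu}N_j .
\]
Then $0<N_j(p,t)\le MF_j(A_jp)$, so that for every $t$
\begin{equation}\label{Wint}
\int_{\R^m}W(p,t)\,dp\le\M .
\end{equation}

We induct over the faces of the cube. A face $f\subseteq\Cu$ is obtained by prescribing $j(h)$ for all $h$ in some set $S\subseteq\{1,\dots,m\}$. The other directions form a set $U$ and are called free. For $j\in\Cu$, let $f(j)$ be the vertex of $f$ that agrees with $j$ on $U$. We fold the data onto $f$ by setting
\[
H_f:=\prod_{j\in\Cu}F_{f(j)}\circ\Pi_j,\qquad
\Pi_jJ_f:=A_{f(j)}\quad(j\in\Cu),\qquad
w_f:=\frac{W}{\prod_{j\in\Cu}N_{f(j)}} .
\]
Thus $J_f$ arises from $J$ by replacing, for each $h\in S$, both rows of direction $h$ by the one that $f$ prescribes. Let $V_f$ be the range of $J_f$. By construction and \eqref{Aj}, each $\Pi_j$ maps $V_f$ bijectively onto $\R^m$, and
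\begin{equation}\label{Vf}
|v|\le C|\Pi_jv|,\qquad v_h^0=v_h^1\qquad(v\in V_f,\ h\in S).
\end{equation}

Fix $0<\varepsilon<1$ and let $\Omega:=\R^m\times(\varepsilon,1/\varepsilon)$. No constant will depend on $\varepsilon$. Put
\[
T_f\kappa(p,t):=\int_{\R^{2m}}H_f(J_fp+tx)\kappa(x)\,dx,\qquad
\Lambda_f(\kappa):=\int_\Omega w_f\,T_f\kappa\,dp\,\frac{dt}t .
\]
Let $\Lambda_f^+(\kappa)$ be the last integral with $|T_f\kappa|$ in place of $T_f\kappa$.

The letters $D$ and $E$ denote matrices of the form $(Dx)_h^\sigma=d_hx_h^\sigma$, with positive numbers $d_h$ called widths. We write $\kappa_D(x):=(\det D)^{-1}\kappa(D^{-1}x)$. In any dimension, a scalar subscript stands for that multiple of the identity. We say that $D$ is \emph{adapted} to $f$ if all its widths are at least $2^{-|S|}$, and $d_h$ equals the largest width $|D|$ for every $h\in U$.

\begin{proposition}\label{induction}
The following estimates hold for every face $f$.
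\begin{itemize}
\item[(a)] If $2D$ is adapted to $f$, $i\in U$, and $u\in\R^{2m}$, then
\[
\Lambda_f^+\big((\psi_i(\cdot-u))_D\big)\le C(1+|u|)^{2m+1}|D|\M .
\]
\item[(b)] If $D$ is adapted to $f$, $|\alpha|\ge2$, and $\partial^\alpha$ involves only free directions, then
\[
|\Lambda_f((\partial^\alpha g)_D)|\le C_\alpha|D|\M .
\]
\item[(c)] If $D$ is adapted to $f$ and $i\in S$, then
\[
0\le\Lambda_f((\psi_i)_D)\le C|D|\M .
\]
\end{itemize}
\end{proposition}

For $f=\Cu$ we have $H_f=H$, $J_f=J$, and $w_f=1$. So (a), with $D$ the identity and $\varepsilon\to0$, is Theorem \ref{maing}.

When $f$ is a vertex, (a) asserts nothing. After some lemmas, we show that (a) implies (b) and (b) implies (c) for any one face, and that (c) for the faces of one dimension less implies (a). The proposition then follows by induction on the dimension $|U|$.

\subsection{Weights: The cost of integrating by parts}

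\begin{lemma}[Monotonicity]\label{L:weight}
The functions $W$ and $w_f$ are locally Lipschitz, and almost everywhere
\[
\frac{|\nabla_{p,t}w_f|}{w_f}\le -C\,\frac{\partial_tW}{W}.
\]
\end{lemma}

\begin{proof}
We have
\begin{align}
N_j(p',t')&\le N_j(p,t)&&\text{if }t'\ge t+|p-p'|,\label{mono}\\
N_j(p,t)&\le\lambda^mN_j(p,\lambda t)&&\text{if }\lambda\ge1.\notag
\end{align}
The first inequality holds because $|A_j|\le1$, so that the cube belonging to $(p',t')$ contains the one belonging to $(p,t)$. The second follows by dilating each competing box by the factor $\lambda$ about $A_jp$. If $|p-p'|+|t-t'|\le\delta<t$, then $N_j(p,t)$ and $N_j(p',t')$ both lie between $N_j(p,t+\delta)$ and $N_j(p,t-\delta)$. These two numbers differ by a factor of at most $((t+\delta)/(t-\delta))^m$. Hence $\log N_j$ is locally Lipschitz.

At a point of differentiability, \eqref{mono} gives $|\nabla_p\log N_j|\le-\partial_t\log N_j$. The lemma follows, since $\log W$ is the sum of the functions $\log N_j$, and $\log w_f$ is a linear combination of them with coefficients bounded by $2^m$.
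\end{proof}

By a \emph{bump} we mean a polynomial times a translate of some $g_D$ with widths at least $2^{-m}$. A bump $\kappa$ has \emph{size} at most $c$ if $|\kappa|\le c\,g_E$ for some $E$ with widths at least $2^{-m}$. In one dimension,
\begin{equation}\label{gauss}
|g^{(k)}(y-s)|\le C_ke^{-(y-s)^2/4}\le C_{k,a}\,R\,g_R(y)\qquad\text{if }R\ge2,\ |s|\le aR,
\end{equation}
because $y^2/(2R^2)\le(y-s)^2/4+a^2$. Hence every bump has finite size, and a bump $(\partial^\alpha g)_D$ has size at most $C_\alpha$.

\begin{lemma}[Single scale estimate]\label{L:single}
If $\kappa$ has size at most $c$, then
\[
w_f(p,t)\int_{\R^{2m}}|H_f(J_fp+tx)\kappa(x)|\,dx\le Cc\,W(p,t).
\]
\end{lemma}

\begin{proof}
In one dimension, $g_\lambda\le2^mg$ for $2^{-m}\le\lambda\le1$, while for $\lambda\ge1$
\[
g_\lambda(y)\le\frac{C\lambda}{4\max(\lambda,|y|)^2}
=C\int_\lambda^\infty\frac{1_{[-s,s]}(y)}{2s}\,\frac{\lambda\,ds}{s^2}.
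\]
The measure $\lambda\,ds/s^2$ on $(\lambda,\infty)$ has mass one. So it suffices to bound by $\prod_jN_{f(j)}(p,t)$ the mean of $|H_f|$ over any product $B$ of $2m$ intervals that contains $J_fp+[-t,t]^{2m}$.

Average over one variable at a time. Exactly $r$ factors of $H_f$ depend on that variable, and H\"older's inequality replaces each of them by its $L^r$ mean in that variable. After $2m$ steps we reach the bound $\prod_j[F_{f(j)}]_{\Pi_jB}$, an instance of Finner's inequality \cite{Fi}. Since $\Pi_jB$ contains $A_{f(j)}p+[-t,t]^m$, the $j$-th factor is at most $N_{f(j)}(p,t)$.
\end{proof}

By this lemma and \eqref{Wint}, the integral in $(x,p,t)$ defining $\Lambda_f(\kappa)$ converges absolutely, with bound $Cc\log(1/\varepsilon)\M$. In particular, $\Lambda_f$ commutes with integrals of bumps whose sizes are integrable. All superpositions below are of this kind.

\begin{lemma}[Integration by parts]\label{L:parts}
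If the bump $\kappa$ has size at most $c$ and $v\in V_f$, then
\[
|\Lambda_f(\partial_v\kappa)|\le Cc|v|\M,\qquad |\Lambda_f(\dv(x\kappa))|\le Cc\M ,
\]
where $\partial_v=v\cdot\nabla$.
\end{lemma}

\begin{proof}
Write $v=J_fq$, so that $|q|\le C|v|$ by \eqref{Aj}. Integrating by parts in $x$ gives
\[
T_f(\partial_v\kappa)=-t\,q\cdot\nabla_pT_f\kappa,\qquad
T_f(\dv(x\kappa))=-t\,\partial_tT_f\kappa .
\]
Lemmas \ref{L:weight} and \ref{L:single} and inequality \eqref{Wint} yield the key estimate
\begin{equation}\label{key}
\int_\Omega|T_f\kappa|\,|\nabla_{p,t}w_f|\,dp\,dt\le Cc\int_\Omega(-\partial_tW)\,dp\,dt\le Cc\M .
\end{equation}
Since $\partial_v\kappa$ and $\dv(x\kappa)$ are bumps too, it follows that the locally Lipschitz function $w_fT_f\kappa$ and its gradient are integrable on $\Omega$. We may therefore move the derivative $q\cdot\nabla_p$ or $\partial_t$ from $T_f\kappa$ to $w_f$ and apply \eqref{key}. In the second case there are boundary terms at $t=\varepsilon$ and $t=1/\varepsilon$. They are at most $Cc\M$ by Lemma \ref{L:single} and \eqref{Wint}.
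\end{proof}

\begin{lemma}[Exchange of derivatives]\label{L:exchange}
Let $D$ be adapted to $f$ and let $j\in\Cu$. There are decompositions into first order operators with constant coefficients bounded by $C$,
\[
\partial_h^{j(h)}=Y_h+Z_h\quad(h\in U),\qquad
\partial_h^0+\partial_h^1=Y_h+Z_h\quad(h\in S),
\]
such that each $Y_h$ is a combination of the derivatives $\partial_k^{1-j(k)}$ with $k\in U$, and for every multi-index $\beta$
\begin{equation}\label{Z}
|\Lambda_f((Z_h\partial^\beta g)_D)|\le C_\beta|D|\M .
\end{equation}
\end{lemma}

\begin{proof}
Take $v\in V_f$ such that $\Pi_jv$ is the $h$-th unit vector, and set
\[
Z_h:=\sum_{k,\sigma}\frac{d_h}{d_k}\,v_k^\sigma\,\partial_k^\sigma .
\]
By \eqref{Vf}, we have $|v|\le C$, and $v_k^0=v_k^1=\delta_{hk}$ for $k\in S$. For $k\in U$ we have $v_k^{j(k)}=\delta_{hk}$ and $d_h/d_k\le1$. So $Y_h$ has the stated form. Finally, $(Z_h\kappa)_D=d_h\partial_v(\kappa_D)$, and \eqref{Z} follows from Lemma \ref{L:parts}.
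\end{proof}

\subsection{Heat flow: Estimate (a) gives estimate (b)}

Suppose first that $\partial^\alpha$ contains a pair, that is, $\partial^\alpha=\partial_i^0\partial_i^1\partial^\beta$ for some $i\in U$. From $g_2=g*g_{\sqrt3}$ we get
\[
(\partial^\alpha g)_D=2^{|\alpha|}\int_{\R^{2m}}\partial^\beta(g_{\sqrt3})(u)\,(\psi_i(\cdot-u))_{D/2}\,du .
\]
Then (b) follows from (a) for the matrix $D/2$.

In general we use downward induction on the number of distinct variables occurring in $\partial^\alpha$, for all adapted $D$ at once. If this number exceeds $|U|$, there is a pair. If there is no pair, choose $j\in\Cu$ so that $\partial^\alpha$ contains only derivatives $\partial_h^{j(h)}$. Let
\[
L_U:=\sum_{h\in U}\big((\partial_h^0)^2+(\partial_h^1)^2\big)
\]
be the Laplacian in the free directions. By Lemma \ref{L:exchange},
\[
L_U=\sum_{h\in U}\big((\partial_h^{1-j(h)})^2+Y_h^2\big)+\sum_{h\in U}Z_h(Z_h+2Y_h).
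\]
Each monomial in the first sum involves only variables in free directions that are absent from $\partial^\alpha$. So the induction hypothesis applies to its product with $\partial^\alpha$. Using \eqref{Z} for the second sum, we obtain for every adapted $D$
\begin{equation}\label{higher}
|\Lambda_f((\partial^\alpha L_Ug)_D)|\le C_\alpha|D|\M .
\end{equation}

For $\lambda\ge|D|$, let $D(\lambda)$ be the matrix $D$ with its free widths increased to $\lambda$. It is again adapted to $f$. The heat equation reads $\lambda\partial_\lambda g_{D(\lambda)}=(L_Ug)_{D(\lambda)}$. Apply $\partial^\alpha$ to it and integrate in $\lambda$ to find
\[
(\partial^\alpha g)_D=-\int_{|D|}^\infty\Big(\frac{|D|}\lambda\Big)^{|\alpha|}(\partial^\alpha L_Ug)_{D(\lambda)}\,\frac{d\lambda}\lambda .
\]
Since $|\alpha|\ge2$, estimate \eqref{higher} now gives
\[
|\Lambda_f((\partial^\alpha g)_D)|\le C_\alpha\M\int_{|D|}^\infty\Big(\frac{|D|}\lambda\Big)^2d\lambda=C_\alpha|D|\M .
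\]

\subsection{Telescoping: Estimate (b) gives estimate (c)}

For a given direction $i$, let $x'$ collect the $2m-2$ coordinates of $x$ other than $x_i^0$ and $x_i^1$. If $i\in S$, then $H_f(x)$ has the form $G(x_i^0,x')G(x_i^1,x')$, and $(J_fp)_i^0=(J_fp)_i^1$. The integrations in $x_i^0$ and $x_i^1$ in $T_f((\psi_i)_D)$ therefore produce the square of a real number, which is then integrated against a Gaussian in $x'$. Hence $\Lambda_f((\psi_i)_D)\ge0$, and it is enough to bound the sum of these terms over $i\in S$.

Let $L$ be the Laplacian on $\R^{2m}$. Lemma \ref{L:exchange}, with any $j$, gives
\[
2\sum_{i\in S}\partial_i^0\partial_i^1
=-L+\Big(L_U+\sum_{i\in S}Y_i^2\Big)+\sum_{i\in S}Z_i(Z_i+2Y_i).
\]
Apply this identity to $g$, dilate by $D$, and evaluate $\Lambda_f$. Since $-(Lg)_D=\dv(x\,g_D)$, the first term on the right contributes at most $C\M\le C2^m|D|\M$, by Lemma \ref{L:parts}. The second term is a combination of second derivatives in free directions with bounded coefficients, so (b) applies to it. The third is covered by \eqref{Z}. This proves (c).

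\subsection{Cauchy-Schwarz: Estimate (c) gives estimate (a) one dimension higher}

Let $D,i,u$ be as in (a). Put $d:=d_i=|D|$ and $R:=2+|u|$. The bump in (a) is
\[
\kappa(x)=\phi_0(x_i^0)\phi_1(x_i^1)\rho(x'),
\]
where
\[
\phi_\sigma(s):=(g')_d(s-du_i^\sigma),\qquad
\rho(x'):=\prod_{h\ne i}\prod_{\tau=0}^1g_{d_h}(x_h^\tau-d_hu_h^\tau).
\]
Split $f$ into the faces $f_\sigma:=\{j\in f:j(i)=\sigma\}$, $\sigma=0,1$. Sorting the factors of $H_f$ by the value of $j(i)$, we can write
\[
H_f(x)=G_0(x_i^0,x')G_1(x_i^1,x'),\qquad
H_{f_\sigma}(x)=G_\sigma(x_i^0,x')G_\sigma(x_i^1,x').
\]
The same sorting shows that $w_f^2=w_{f_0}w_{f_1}$. For fixed $(p,t)$ let
\[
b_\sigma(x'):=\int_\R G_\sigma\big((J_fp)_i^\sigma+ts,\,(J_fp)'+tx'\big)\phi_\sigma(s)\,ds .
\]
Then $T_f\kappa=\int b_0b_1\rho\,dx'$, and therefore
\begin{equation}\label{cs}
2w_f|T_f\kappa|\le\sum_{\sigma=0}^1w_{f_\sigma}\int_{\R^{2m-2}}b_\sigma^2\,\rho\,dx' .
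\end{equation}

Fix $\sigma$. Let $E$ have width $d$ in direction $i$ and width $Rd_h$ in each direction $h\ne i$. Then $E$ is adapted to $f_\sigma$ and $|E|\le Rd$. Choose $z\in V_{f_\sigma}$ such that $\Pi_0z$ is $du_i^\sigma$ times the $i$-th unit vector. By \eqref{Vf} for the face $f_\sigma$,
\[
z_i^0=z_i^1=du_i^\sigma,\qquad z_h^0=z_h^1=0\quad(h\in S),\qquad |z|\le CRd .
\]
As $d_h=d$ for $h\in U$, we have $|z_h^\tau|\le CRd_h$ for all $h$ and $\tau$. So \eqref{gauss} gives
\[
\rho(x')\le CR^{2m-2}\prod_{h\ne i}\prod_{\tau=0}^1g_{Rd_h}(x_h^\tau-z_h^\tau).
\]
Both coordinates of $J_{f_\sigma}p$ in direction $i$ equal $(J_fp)_i^\sigma$, and its other coordinates are those of $J_fp$. Expanding the square, we conclude that
\begin{equation}\label{folded}
\int_{\R^{2m-2}}b_\sigma^2\,\rho\,dx'\le CR^{2m-2}\,T_{f_\sigma}\big((\psi_i)_E(\cdot-z)\big).
\end{equation}

It remains to remove the translation by $z$. We have
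\[
(\psi_i)_E(\cdot-z)=(\psi_i)_E-\int_0^1\partial_z\big[(\psi_i)_E(\cdot-sz)\big]\,ds ,
\]
where $\partial_z$ is the derivative along the vector $z$. The two coordinates of $E^{-1}z$ in direction $i$ are bounded by $CR$, and the others by $C$. By \eqref{gauss}, the bump in square brackets thus has size at most $CR^2$. Estimate (c) and Lemma \ref{L:parts}, both for the face $f_\sigma$, yield
\[
\Lambda_{f_\sigma}\big((\psi_i)_E(\cdot-z)\big)\le C|E|\M+CR^2|z|\M\le CR^3d\,\M .
\]
Inserting \eqref{folded} into \eqref{cs} and integrating over $\Omega$ against $dp\,dt/t$, we obtain $\Lambda_f^+(\kappa)\le CR^{2m+1}d\,\M$, which is (a). Proposition \ref{induction} is proved, and with it Theorems \ref{maing}, \ref{mainm}, and \ref{mainp}.

\end{document}
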